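\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\x}{\times}

\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Knots, bounded diffeomorphisms and double loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Salvatore's theorem that long knots in $\R^n$ form a double loop space when $n>3$. The double delooping is the Borel construction of a group of diffeomorphisms of $\R^n$ acting on a space of framed rays. From differential topology we use only isotopy extension and the fact that every knot can be untied in these dimensions. The proof needs no embedding calculus, smoothing theory or operads.
\end{abstract}

\section{Introduction}

A long knot in $\R^n$ is a smooth embedding $\R\to\R^n$ that coincides with $\iota(t)=(t,0)$ for large $|t|$. We write $Emb_n$ for the space of long knots. When $n>3$ this space is connected, and tying one knot after another makes it a loop space. Budney \cite{Bu} found a second delooping for framed long knots, and Sinha \cite{Si} found one for long knots modulo immersions. Sinha asked whether $Emb_n$ itself deloops twice, and Salvatore \cite{Sal} proved that it does.

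Salvatore's argument combines Sinha's cosimplicial model of $Emb_n$ with the McClure--Smith construction \cite{MS}. The most direct later proof known to us is due to Boavida de Brito and Weiss \cite[\S 1.4]{BW}. They identify $Emb_n$ with the homotopy fiber of a loop map $\Omega S^{n-1}\to\Omega Y$, where $Y$ is a derived space of maps between little discs operads. They then observe that configurations of two points give a left inverse to this map. The last step is brief, but the identification takes a long paper. Both proofs also depend on the convergence of embedding calculus, and so on the multiple disjunction theorems of Goodwillie and Klein \cite{GK}. Sakai \cite{Sak} and Salvatore--Turchin \cite{ST} obtain a fiber sequence of the same shape from smoothing theory, with $Y$ a topological or piecewise linear Stiefel manifold.

Here we construct a double delooping directly. It involves a group $G$ of diffeomorphisms of $\R^n$ that change the first coordinate by a bounded amount, and a $G$-space $P$ of paths going to infinity with a frame at the starting point.

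\begin{thm}\label{main}
Let $n>3$. Then $Emb_n$ is weakly equivalent to a double loop space, namely to $\Omega^2(EG\x_G P)$.
\end{thm}

Let $L\subset G$ consist of the maps that fix the first axis and act linearly on each hyperplane normal to it. Let the subscript $c$ denote support in a slab $[-r,r]\x\R^{n-1}$. The proof is a chain of three weak equivalences
$$Emb_n\;\simeq\; G_c/L_c\;\simeq\;\Omega(G/L)\;\simeq\;\Omega^2(EG\x_G P).$$
The first comes from isotopy extension. The second holds because a diffeomorphism supported in a half-space can be translated to infinity. The third holds because $G$ acts on $P$ and the orbit map $L\to P$ is a weak equivalence.

Each step has a precedent. Treating framed knots as maps that can be composed is Budney's idea \cite{Bu}. He uses self-embeddings of a tube, while we drop all conditions in the normal directions and get a group. Delooping by bounded automorphisms, and the translation trick behind it, belong to the theory of Anderson--Hsiang \cite{AH} and Weiss--Williams \cite{WW}. Mu\~noz-Ech\'aniz \cite{ME} has applied that theory to long knots. The use of a splitting to gain a second delooping follows \cite{Sal} and \cite{BW}. Our splitting adapts the secant homotopy by which Goodwillie and Sinha contract the tangent vector map of a long knot \cite{Si,Bu2}. What is new, as far as we know, is the pair $(G,P)$, for which all three steps can be checked by hand. We do not compare the resulting double loop structure with the earlier ones.

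In section \ref{two} we recall some standard facts and express $Emb_n$ as a quotient of groups. In section \ref{three} we deloop this quotient once. In section \ref{four} we introduce rays and complete the proof of theorem \ref{main}.

\section{Diffeomorphisms and knots}\label{two}

We give spaces of smooth maps the weak $C^\infty$ topology, for which the diffeomorphisms of $\R^n$ form a topological group. To avoid point-set questions about quotients, we replace spaces by their singular simplicial sets. Several of our spaces are defined by a condition that holds for some constant $r>0$. Such a space is an increasing union of subspaces $Y^r$, its \emph{stages}, and we take it to mean the simplicial set $\bigcup_r Sing(Y^r)$. Thus a $k$-simplex is a continuous family, parametrized by $\Delta^k$, for which a single constant works. If every stage is contractible, then so is the union.

For example, the stages of $Emb_n$ consist of the knots equal to $\iota$ for $|t|\ge r$. By rescaling, the inclusions between these stages are homotopy equivalences, so our convention gives $Emb_n$ its usual weak homotopy type.

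We recall two facts about a simplicial group $K$ acting freely on a simplicial set $Z$ \cite[Chapter IV]{May}.
\begin{itemize}
\item[(a)] For any simplicial subgroup $K'\subset K$, the projection $Z/K'\to Z/K$ is a fibration with fiber $K/K'$.
\item[(b)] An equivariant weak equivalence $Z'\to Z$ of free $K$-simplicial sets induces a weak equivalence $Z'/K\to Z/K$.
\end{itemize}
In particular there is a fibration $K'\to K\to K/K'$. So the homotopy fiber of $K'\to K$ is $\Omega(K/K')$, and $K/K'$ is contractible if $K'\to K$ is a weak equivalence.

We also need two classical theorems. The first is general position for paths of curves.

\begin{thm}[Whitney \cite{Wh}]\label{whitney}
If $n>3$, then $Emb_n$ is connected.
\end{thm}

\begin{thm}[Isotopy extension \cite{Pa,Ce}]\label{isotopy}
Let $f_{u,s}$, for $(u,s)\in\Delta^k\x[0,1]$, be a continuous family in one stage of $Emb_n$. Then there is a continuous family $g_{u,s}$ of diffeomorphisms of $\R^n$, supported in a common compact set, such that $f_{u,s}=g_{u,s}\circ f_{u,0}$.
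\end{thm}

We write points of $\R^n$ as $(t,x)\in\R\x\R^{n-1}$, and $y_1$ for the first coordinate of $y\in\R^n$. A diffeomorphism $g$ of $\R^n$ is \emph{bounded by $r$} if $|g(y)_1-y_1|\le r$ for all $y$. Nothing is required of the other coordinates. Bounds add under composition and are unchanged by inversion. Let $GL^+_m$ be the group of real $m\x m$ matrices of positive determinant.

\begin{defi}
The group $G_+$ consists of the diffeomorphisms of $\R^n$ that, for some $r$, are bounded by $r$ and equal to the identity on $\{t\le -r\}$. The group $G_-$ is defined in the same way with $\{t\ge r\}$. The group $L$ consists of the \emph{twists}
$$(t,x)\mapsto (t,A(t)x),\qquad A:\R\to GL^+_{n-1}\ \text{smooth}.$$
We put $G_c=G_+\cap G_-$, $L_\pm=L\cap G_\pm$ and $L_c=L\cap G_c$.
\end{defi}

\begin{prop}\label{quotient}
For $n>3$, the map $g\mapsto g\circ\iota$ induces a weak equivalence $G_c/L_c\to Emb_n$.
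\end{prop}

\begin{proof}
The group $G_c$ acts on $Emb_n$ by composition. By theorem \ref{whitney}, any simplex $\Delta^k\to Emb_n$ is homotopic, within some stage, to the constant map at $\iota$. By theorem \ref{isotopy} it therefore has the form $g\circ\iota$ for a simplex $g$ of $G_c$. Hence $Emb_n\cong G_c/H$, where $H\subset G_c$ is the stabilizer of $\iota$. By (a) it is enough to show that $L_c\to H$ is a weak equivalence.

We linearize along the axis, as in the proof of uniqueness of tubular neighborhoods. Write $h\in H$ as $(h_1,h_2)$, with values in $\R\x\R^{n-1}$, so that $h_1(t,0)=t$ and $h_2(t,0)=0$. For $0\le\lambda\le1$ set
$$h^\lambda(t,x)=\Big(h_1(t,\lambda x),\ \int_0^1\partial_xh_2(t,s\lambda x)\,x\,ds\Big).$$
This depends continuously on $(h,\lambda)$. For $\lambda>0$ the second component equals $h_2(t,\lambda x)/\lambda$, so $h^\lambda$ is the conjugate of $h$ by the scaling $(t,x)\mapsto(t,\lambda x)$. For $\lambda=0$ we get $(t,A(t)x)$ with $A(t)=\partial_xh_2(t,0)$. The matrix $A(t)$ is invertible, since $Dh(t,0)$ is invertible and fixes $e_1$. Its determinant is positive, since $A(t)=I$ for large $|t|$. The homotopy preserves stages and fixes twists, so it is a deformation retraction of $H$ onto $L_c$.
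\end{proof}

\section{Bounded diffeomorphisms and loop spaces}\label{three}

We next obtain a classifying space for $G_c$ by multiplying the groups $G_+$ and $G_-$.

\begin{lem}\label{shift}
The groups $G_+$, $G_-$, $L_+$ and $L_-$ are contractible.
\end{lem}

\begin{proof}
Let $\tau_s$ be translation by $se_1$, with $s\ge0$. If $g$ lies in stage $r$ of $G_+$, then $\tau_sg\tau_s^{-1}$ is bounded by $r$ and is the identity on $\{t\le s-r\}$. It therefore stays in the same stage. On any compact set it equals the identity for all large $s$, independently of $g$. Letting $s$ run over $[0,\infty]$ thus contracts the stage. This homotopy preserves twists, so it also contracts each stage of $L_+$. For $G_-$ and $L_-$ we translate in the opposite direction.
\end{proof}

We define $G=G_+G_-$, the product being taken in each simplicial degree. Its elements are bounded and preserve orientation.

\begin{lem}\label{product}
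The product $G$ is a simplicial group, and $L=L_+L_-\subset G$.
\end{lem}

\begin{proof}
If $a$ lies in stage $r$ of $G_+$ and $b$ is bounded by $s$, then $bab^{-1}$ is bounded by $r+2s$ and is the identity on $\{t\le -r-s\}$. So $G_-$ normalizes $G_+$, and $G$ is a group.

Now let $A_u(t)$, $u\in\Delta^k$, be a simplex of $L$. Since $GL^+_{n-1}$ is connected, the map $u\mapsto A_u(0)$ is homotopic to the constant map at $I$. Inserting such a homotopy over $[-1,0]$ gives a continuous family $B_u(t)\in GL^+_{n-1}$ that equals $I$ for $t\le-1$ and $A_u(t)$ for $t\ge0$. Smoothing in $t$ over $[-2,1]$, by convolution and a cut-off, makes $B$ a simplex of $L_+$ that agrees with $A$ for $t\ge1$. Then $B^{-1}A$ is a simplex of $L_-$, and $A=B\cdot B^{-1}A$.
\end{proof}

\begin{prop}\label{first}
There is a weak equivalence $G_c/L_c\simeq\Omega(G/L)$.
\end{prop}

\begin{proof}
The group $G_c$ acts freely on $G_+\x G_-$ by $(a,b)g=(ag,bg)$. Two pairs have the same product $ab^{-1}$ exactly when they lie in the same orbit, so $(G_+\x G_-)/G_c\cong G$. In the same way lemma \ref{product} gives $(L_+\x L_-)/L_c\cong L$. The inclusion $L\to G$ therefore factors as
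$$(L_+\x L_-)/L_c\longrightarrow (G_+\x G_-)/L_c\longrightarrow (G_+\x G_-)/G_c .$$
The first map is a weak equivalence by lemma \ref{shift} and (b). The second is a fibration with fiber $G_c/L_c$ by (a). Thus $G_c/L_c$ is weakly equivalent to the homotopy fiber of $L\to G$, which is $\Omega(G/L)$.
\end{proof}

\section{Rays and double loop spaces}\label{four}

It remains to deloop $G/L$. For this we look for a $G$-space that has the homotopy type of $L$.

\begin{defi}
A \emph{ray} is a smooth path $\gamma:[0,\infty)\to\R^n$ such that $\gamma'(0)\ne0$, $\gamma(t)\ne\gamma(0)$ for $t>0$, and, for some $r$,
$$|\gamma(t)_1-\gamma(0)_1-t|\le r\quad\text{for all } t.$$
A \emph{framed ray} is a pair $(\gamma,M)$, where $\gamma$ is a ray and $M\in GL^+_n$ satisfies $Me_1=\gamma'(0)$. We denote the spaces of rays and of framed rays by $R$ and $P$.
\end{defi}

A ray has to avoid its starting point, but it may otherwise cross itself. A diffeomorphism bounded by $s$ takes rays to rays and increases the constant $r$ by at most $2s$. So $G$ acts on $P$ by
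$$g\cdot(\gamma,M)=\big(g\circ\gamma,\ Dg(\gamma(0))\,M\big).$$
As base point of $P$ we take $p=(\gamma_0,I)$, where $\gamma_0(t)=te_1$.

\begin{lem}\label{rays}
The space $R$ is contractible.
\end{lem}

\begin{proof}
Write $\gamma(t)=\gamma(0)+t\,v(t)$, where $v(t)=\int_0^1\gamma'(st)\,ds$. This identifies stage $r$ of $R$ with $\R^n\x V$, where $V$ is the space of smooth maps $v:[0,\infty)\to\R^n\setminus\{0\}$ satisfying $t\,|v(t)_1-1|\le r$ for all $t$.

Deform $v(t)$ to $v(t+s)$, with $s$ running from $0$ to $2r$. This stays in $V$, because
$$|v(t+s)_1-1|\le \frac{r}{t+s}\qquad(t+s>0).$$
At $s=2r$ the same inequality shows that the first coordinate is everywhere at least $1/2$. The straight line homotopy to the constant map $e_1$ then also stays in $V$. So $V$ is contractible.
\end{proof}

\begin{prop}\label{orbit}
The orbit map $L\to P$, $\ell\mapsto\ell\cdot p$, is a weak equivalence.
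\end{prop}

\begin{proof}
The projection $P\to R$ is the pullback of the bundle $GL^+_n\to\R^n\setminus\{0\}$, $M\mapsto Me_1$, along $\gamma\mapsto\gamma'(0)$. It is therefore a fibration. By lemma \ref{rays}, the inclusion of its fiber over $\gamma_0$,
$$F=\{M\in GL^+_n : Me_1=e_1\},$$
is a weak equivalence. The orbit map sends the twist $A$ to $(\gamma_0,1\oplus A(0))$, so it factors as
$$L\longrightarrow GL^+_{n-1}\longrightarrow F\longrightarrow P.$$
The first map is evaluation at $0$, which is an equivalence by the homotopy $A(st)$, $0\le s\le1$. The second is an equivalence because $F\cong GL^+_{n-1}\x\R^{n-1}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Let $EG$ be a contractible simplicial set with a free right $G$-action. Applying (a) to the action $(e,q)g=(eg,g^{-1}q)$ on $EG\x P$ gives a fibration
$$G/L\longrightarrow EG\x_LP\longrightarrow EG\x_GP .$$
The orbit map $L\to P$ is $L$-equivariant. So by proposition \ref{orbit} and (b), the total space is weakly equivalent to $EG\x_LL=EG$, which is contractible. Hence $G/L\simeq\Omega(EG\x_GP)$. Combining this with propositions \ref{quotient} and \ref{first}, we obtain
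$$Emb_n\simeq G_c/L_c\simeq\Omega(G/L)\simeq\Omega^2(EG\x_GP).\qedhere$$
\end{proof}

\end{document}
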